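\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\UU}{\mathfrak U}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\hfr}{\mathfrak h}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\Gder}{G_{\mathrm{der}}}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\newcommand{\SU}{\mathcal{SU}}
\DeclareMathOperator{\rk}{rk}
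\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt,topsep=3pt}

\title[Stability of representation cohomology sheaves]{A short proof of the stability of representation cohomology sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Wen proved that the cohomology sheaf of a nontrivial irreducible representation of the adjoint group is slope stable on the moduli spaces of principal bundles over a curve of genus $g\geq3$, provided that the highest-root $\SL_2$'s act with weights at most $g-1$. We give a short proof in the same generality. We work on the moduli stack, where Hecke curves need not be in general position. A binomial identity replaces the computation of splitting types, and strict inequality comes from an average over a compact group. We also recover their vanishing theorem and the stability of the tangent sheaf of $\SU_C(n,L)$ for every $g\geq2$.
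\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth connected complex projective curve of genus $g\geq2$. The moduli space $\SU_C(n,L)$ of semistable bundles of rank $n\geq2$ and determinant $L$ is a Fano variety of Picard number one \cite{DN89}, and one may ask whether its tangent sheaf is slope stable. The question is related to $K$-stability; see \cite{CR26} for recent progress on the latter in rank two.

Hwang \cite{Hwa00} proved stability in rank two and odd degree, using the Hecke curves of Narasimhan--Ramanan \cite{NR78}. A preprint of Iyer \cite{Iye11} addresses coprime rank and degree for $g\geq3$. Wang and Wen \cite{WW26} settled all cases. For $g\geq3$ their result is an instance of a theorem on arbitrary reductive groups, and theirs is the only proof of that theorem known to us. Our purpose is to give a simpler one.

Let $G$ be a connected reductive group. Write $\Gder$ for its derived group, $\Gab=G/\Gder$, and $\Gad=G/Z(G)=\prod_{i=1}^sG_i$ with $G_i$ simple. For $\tau\in\pi_1(G)$, let $\MM_G^\tau$ be the stack of $G$-bundles of type $\tau$ on $C$, and $M_G^\tau(C)$ the moduli space of the semistable ones. Fix a $\Gab$-bundle $Q$ of the type induced by $\tau$. The fibers over $Q$ of the maps $P\mapsto P\times^G\Gab$ are denoted by $\MM_{G,Q}^\tau$ and $M_{G,Q}^\tau(C)$. For $G=\GL_n$ and $Q=L$, the latter is $\SU_C(n,L)$.

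Let $\rho:G\to\GL(V)$ be a representation of dimension $r$ with
\begin{equation}\label{eq:hyp}
 V^G=0,\qquad \rho|_{Z(G)}=1,
\end{equation}
and put $E_\rho(P)=P\times^GV$. Let $\iota_i:\SL_2\to\Gder$ be the homomorphism attached to the highest root of $G_i$, and let $m_\rho$ be the largest weight of the representations $\rho\circ\iota_i$.

Suppose $g\geq3$, and let $M$ be $M_G^\tau(C)$ or $M_{G,Q}^\tau(C)$. Let $U\subset M$ be the open set on which the induced $\Gad$-bundle is stable and has no nontrivial automorphism. Its complement has codimension at least two, and the $E_\rho(P)$ form a vector bundle $\EE_\rho$ on $U\times C$. With $p$ the projection along $C$, the \emph{cohomology sheaf} $\VV_\rho$ is the reflexive extension of $(R^1p_*\EE_\rho)^{**}$ to $M$.

\begin{theorem}[{\cite[Theorem~1.1]{WW26}}]\label{thm:main}
Assume that $g\geq3$, and that $\rho$ is irreducible, satisfies \eqref{eq:hyp} and has $m_\rho\leq g-1$. Then, on both $M_G^\tau(C)$ and $M_{G,Q}^\tau(C)$, the sheaf $\VV_\rho$ is $\mu_H$-stable for every ample Cartier divisor $H$.
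\end{theorem}

If $\Gder$ is almost simple, then $V=\Lie(\Gder)$ is irreducible with $m_\rho=2$, and $\VV_\rho$ is the tangent sheaf of $M_{G,Q}^\tau(C)$. This gives the next theorem for $g\geq3$.

\begin{theorem}[{\cite[Theorem~1.2]{WW26}}]\label{thm:tangent}
If $g\geq3$ and $\Gder$ is almost simple, then $M_{G,Q}^\tau(C)$ has slope stable tangent sheaf. So does $\SU_C(n,L)$, for all $g\geq2$, $n\geq2$ and $L$.
\end{theorem}

Both theorems depend on the following vanishing theorem, which we also reprove.

\begin{theorem}[{\cite[Theorem~1.3]{WW26}}]\label{thm:vanishing}
Assume $g\geq2$ and \eqref{eq:hyp}. For $(P,x)$ general in $\MM_G^\tau\times C$ or in $\MM_{G,Q}^\tau\times C$, the bundle $E_\rho(P)((g-1)x)$ has no cohomology.
\end{theorem}

The strategy is that of Wang and Wen. The dual of a general fiber of a quotient of $\VV_\rho$ is a space $Z$ of sections of $E_\rho(P)^\vee\otimes K_C$. One filters $Z$ by order of vanishing at a general point, and uses the graded pieces to bound from below the degree of the quotient on highest-root Hecke curves. We replace the four long steps of their argument as follows.

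\begin{itemize}[leftmargin=4.5em,itemsep=3pt]
\item[Step 1.] We extend the quotient to the whole stack (Lemma~\ref{lem:spread}). A lower bound for its degree can then be obtained from any Hecke curve through one good point, even if the curve meets unstable bundles or singularities of the quotient. The construction of complete curves in general position and the study of the jumping locus \cite[\S\S4.1, 4.4]{WW26} are not needed.

\item[Step 2.] As in \cite[\S3]{WW26}, we prove Theorem~\ref{thm:vanishing} by deforming, to second order, a flat bundle built from a Coxeter element. We take the bundle unitary and the direction $X$ Hermitian. The obstruction is then a multiple of $\|Xv\|^2$, and no Casimir or determinant calculation is required.

\item[Step 3.] We do not determine the splitting type of $\VV_\rho$ on a Hecke curve, or its positive filtration \cite[\S\S4.2, 4.3]{WW26}. The inequality we need follows from the binomial theorem (Lemma~\ref{lem:binomial}).

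\item[Step 4.] We integrate this inequality over a maximal compact subgroup (Lemma~\ref{lem:average}). The case of equality is then easy to read off, which replaces the argument with associative algebras in \cite[\S5.2]{WW26}.
\end{itemize}

The averaging of orthogonal projections in Step~4 is known. It is used by Jezernik--\v Spenko \cite[\S2]{JS26}, and projections were applied to a related problem by Lubotzky--Zelmanov \cite{LZ08}. Stability on the whole stack was studied for the universal bundle in \cite{BGH17}. From the literature we quote only standard facts on moduli of bundles and on Coxeter elements; no result of \cite{WW26} is assumed. The bound on $m_\rho$ enters only in \eqref{eq:sumc}, and we do not decide whether it can be removed \cite[Question~1.4]{WW26}.

\smallskip\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:moduli}--\ref{sec:slope} carry out Steps 1--4 in order, and prove Theorems~\ref{thm:main} and~\ref{thm:vanishing}. Section~\ref{sec:genus2} treats the remaining case of Theorem~\ref{thm:tangent}.

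\section{Moduli stacks and quotient sheaves}\label{sec:moduli}

Unless stated otherwise, $\MM=\MM_{G,Q}^\tau$ and $M=M_{G,Q}^\tau(C)$, and $\UU\subset\MM$ is the open substack over $U$. Put $\gfr=\Lie\Gad=\bigoplus_i\gfr_i$. Fix a maximal compact subgroup $K\subset\Gad$ containing the images of the groups $\iota_i(\mathrm{SU}_2)$. Every representation of $\Gad$ is given a $K$-invariant Hermitian product, linear in the first variable. We usually omit $\rho$ and $d\rho$ from the notation.

\subsection{Standard facts on the moduli spaces}

\begin{proposition}\label{prop:standard}
Assume $g\geq2$ in \textup{(i)}, and $g\geq3$ in \textup{(ii)} and \textup{(iii)}.
\begin{enumerate}
\item The stack $\MM$ is smooth and irreducible, and its morphism to the stack of $\Gad$-bundles is smooth. The group $\Pic(\MM)$ is finitely generated of rank at most $s$.
\item The variety $M$ is normal and projective, $U$ is smooth, and $\UU\to U$ is a gerbe banded by $Z(\Gder)$. Both $\MM\setminus\UU$ and $M\setminus U$ have codimension at least two.
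\item There are an abelian variety $A$ and a finite \'etale surjection $\beta:M\times A\to M_G^\tau(C)$ such that $\beta^*\VV_\rho\simeq\pr_1^*\VV_\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Deformations of a point $P$ of $\MM$, and of its $\Gad$-bundle, are both governed by the cohomology of $P\times^G\gfr$. This gives the two smoothness assertions. Since $G$ is the quotient of $\Gder\times Z(G)^0$ by a finite central subgroup, twisting by a $Z(G)^0$-bundle identifies $\MM$ with one of the twisted moduli stacks of $\Gder$ in \cite[\S2]{BLS98}. Such a stack is connected, and pullback to the affine Grassmannian maps its Picard group to $\mathbb Z^s$ with finite kernel \cite[Lemma~1.4, Proposition~1.5, \S2.4]{BLS98}.

(iii) Let $A$ be the variety of topologically trivial $Z(G)^0$-bundles, and let $\beta(P,R)$ be the twist of $P$ by $R$. Then $\beta$ is a base change of the map from $A$ to the moduli space of $\Gab$-bundles given by twisting $Q$, which is a translate of an isogeny. Twisting does not change the $\Gad$-bundle, so the last assertion follows by flat base change.

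(ii) The variety $M_G^\tau(C)$ is normal and projective \cite{Ram96}, and hence so is $M$. For the gerbe, and thus the smoothness of $U$, see \cite[\S6]{BH12}. For $\Gad$ the codimension bound on the stack is \cite[Theorem~II.6]{Fal93} together with \cite[Lemma~2.1]{BH12}, and it passes to $\MM$ by (i). Finally, the inverse image of a divisor in $M\setminus U$ would contain a divisor in $\MM\setminus\UU$.
\end{proof}

By (ii), we may regard divisor classes on $M$ as line bundles on $\MM$ (see \cite[\S7]{BH12}):
\begin{equation}\label{eq:classes}
 \Cl(M)=\Pic(U)\lhook\joinrel\longrightarrow\Pic(\UU)=\Pic(\MM).
\end{equation}

\subsection{Extending quotients to the stack}

A representation $W$ of $\Gad$ defines a vector bundle $\EE_W$ on $\MM\times C$, whose restriction to $\UU\times C$ descends to $U\times C$. On $\MM$ put
\[
 \RR=R^1p_*\EE_V,\qquad \DD_W=(\det Rp_*\EE_W)^{-1}.
\]
Both commute with arbitrary base change, the first because it is the top direct image. A torsion-free sheaf $\QQ$ of rank $q$ on the smooth stack $\MM$ has a determinant line bundle $\det\QQ=(\bigwedge^q\QQ)^{**}$.

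\begin{lemma}\label{lem:spread}
For every torsion-free quotient $\QQ_M$ of $\VV_\rho$, there is a torsion-free quotient $\QQ$ of $\RR$ of the same rank, with $\det\QQ=c_1(\QQ_M)$ under \eqref{eq:classes}.
\end{lemma}

\begin{proof}
Pull $\QQ_M$ back to $\UU$, push it forward to $\MM$, and let $\QQ$ be the image of $\RR$ in the resulting sheaf. The map from $R^1p_*\EE_\rho$ to its double dual is surjective in codimension one on $U$. Hence $\QQ|_\UU$ agrees with the pullback of $\QQ_M$ in codimension one.
\end{proof}

\section{Vanishing sequences and generic vanishing}\label{sec:vanishing}

\subsection{Commuting pairs and a Hermitian operator}

The pair in the next lemma is the one used in \cite[Lemma~3.1]{WW26}, taken inside $K$. Let $\widetilde K$ be the universal cover of $K$. Its center is $\pi_1(\Gad)$.

\begin{lemma}\label{lem:pair}
Assume \eqref{eq:hyp}. Every $\zeta\in\pi_1(\Gad)$ is the commutator of lifts to $\widetilde K$ of two commuting elements $\gamma,\delta\in K$ with the following property: some $X\in\sqrt{-1}\Lie K$ kills no nonzero $\gamma$-fixed vector of $V$.
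\end{lemma}

\begin{proof}
Let $T\subset\widetilde K$ be a maximal torus, and let $\tilde\gamma\in\widetilde K$ be a product of representatives of the simple reflections. Then $\tilde\gamma$ is regular, and $t\mapsto[\tilde\gamma,t]$ maps $T$ onto $T$ \cite[Theorem~1.4, Lemma~7.6]{Ste65}. Choose $\tilde\delta\in T$ with $[\tilde\gamma,\tilde\delta]=\zeta$, and let $\gamma,\delta$ be the images in $K$.

Let $\hfr$ be the complexified Lie algebra of the maximal torus of $K$ containing $\gamma$. By regularity, $\alpha(\gamma)\neq1$ for every root $\alpha$ of this torus. Choose $X_0\in\hfr\cap\sqrt{-1}\Lie K$ on which no nonzero weight of $V$ vanishes. Choose nonzero root vectors $X_\alpha$ with $X_\alpha+X_{-\alpha}\in\sqrt{-1}\Lie K$, and put $X=X_0+\sum_\alpha X_\alpha$.

Suppose $\gamma v=v$ and $Xv=0$. The element $\gamma$ fixes $X_0v$ and multiplies $X_\alpha v$ by $\alpha(\gamma)$, so $X_0v=0$. Thus $v$ has weight zero. The vectors $X_\alpha v$ now have distinct weights and sum to zero, so they all vanish. Hence $v\in V^G=0$.
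\end{proof}

\subsection{Leading coefficients}\label{subsec:leading}

Let $F$ be a vector bundle on $C$, and let $Z\subset H^0(C,F)$ be a subspace. Write $Z(-jx)$ for the sections in $Z$ which vanish to order at least $j$ at $x$. Given a coordinate $z$ centered at $x$ and a frame of $F$, let $S_j\subset F_x$ be the space of coefficients of $z^j$ in the sections of $Z(-jx)$. Thus
\[
 a_j:=\dim S_j=\dim Z(-jx)-\dim Z(-(j+1)x),\qquad \sum_{j\geq0}a_j=\dim Z.
\]
The following is the monotonicity statement of \cite[Lemma~3.10]{WW26}. We prove it by the classical device of differentiating with respect to the point.

\begin{lemma}\label{lem:monotone}
For general $x\in C$, we have $a_0\geq a_1\geq a_2\geq\cdots$.
\end{lemma}

\begin{proof}
Vanishing orders of nonzero sections of $F$ are bounded. So for $y$ near a general point $x$, each $Z(-jy)$ has constant dimension and varies holomorphically. A section in $Z(-jx)$ therefore extends to a holomorphic family $\sigma_y=(z-y)^j\varphi(y,z)$ of elements of $Z$. For $j\geq1$, the derivative $\partial_y\sigma_y|_{y=0}$ lies in $Z(-(j-1)x)$, and its coefficient of $z^{j-1}$ is $-j\varphi(0,0)$. Hence $S_j\subset S_{j-1}$.
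\end{proof}

For a line bundle $F$ we have $a_j\leq1$, so the lemma gives, for general $x$,
\begin{equation}\label{eq:line}
 h^0(C,F(-jx))=\max\{h^0(C,F)-j,\,0\}.
\end{equation}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
The bundle $E_\rho(P)((g-1)x)$ has Euler characteristic zero, and depends only on $x$ and on the $\Gad$-bundle of $P$. Both stacks in the statement are smooth over the stack of $\Gad$-bundles of the induced type, which is irreducible. By semicontinuity, it suffices to take $G=\Gad$ and to find, in each topological type, one pair $(P,x)$ with $H^0(C,E_\rho(P)((g-1)x))=0$.

Take $\gamma,\delta,X$ from Lemma~\ref{lem:pair}. Let $P_0$ be the flat bundle whose monodromy sends the first pair of standard generators of $\pi_1(C)$ to $\gamma,\delta$, and the others to $1$. As $\zeta$ varies, $P_0$ takes every topological type. The bundle $E_0=E_\rho(P_0)$ is a sum of unitary flat line bundles $\eta$, and $h^0(K_C\otimes\eta^{-1})=g-1$ when $\eta$ has nontrivial monodromy. By \eqref{eq:line} and Riemann--Roch, a general $x\in C$ has two properties:
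\begin{enumerate}[label=(\alph*)]
\item every section of $E_0((g-1)x)$ is a flat section of $E_0$;
\item some holomorphic form $\omega$ on $C$ vanishes to order exactly $g-1$ at $x$.
\end{enumerate}
On a small disc about $x$, choose a coordinate with $\omega=z^{g-1}dz$. Use a flat trivialization of $P_0$ in which the monodromy group is $\langle\gamma,\delta\rangle$. Put
\[
 u=z^{-1}+z^{1-g}.
\]
Then $u$ has a pole of order $g-1$, and $\Res_x(u^2\omega)$ equals $2$ if $g\geq3$ and $4$ if $g=2$.

For $\varepsilon\in\C$, reglue $P_0$ over the punctured disc by $\exp(\varepsilon uX)$. This gives a holomorphic family of bundles $P_\varepsilon$ of the same type, each algebraic by GAGA. A section of $E_\rho(P_\varepsilon)((g-1)x)$ is a holomorphic section $\varphi$ of $E_0$ on $C\setminus\{x\}$ such that $\exp(\varepsilon uX)\varphi$ has a pole of order at most $g-1$ at $x$.

Suppose that a nonzero section exists for every $\varepsilon$. By Grauert's theorem there is a nonzero holomorphic family of sections $\varphi_0+\varepsilon\varphi_1+\varepsilon^2\varphi_2+\cdots$ near $\varepsilon=0$. After dividing by a power of $\varepsilon$, we have $\varphi_0\neq0$. Each of
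\[
 \varphi_0,\qquad \varphi_1+uX\varphi_0,\qquad
 \varphi_2+uX\varphi_1+\tfrac12u^2X^2\varphi_0
\]
has a pole of order at most $g-1$. By (a), $\varphi_0$ is flat, given by a $\gamma$-fixed vector $v\neq0$. Then $\varphi_1$ has a pole of order at most $g-1$, so it is flat as well. Consequently $(\varphi_2+\frac12u^2X^2v)\,\omega$ is regular at $x$.

Since $\varphi_0$ is flat, the Hermitian product $(\varphi_2,\varphi_0)$ is a meromorphic function on $C$, regular away from $x$. As $X$ is self-adjoint, the residue theorem gives
\[
 0=\Res_x\bigl((\varphi_2,\varphi_0)\,\omega\bigr)
  =-\tfrac12\,\|Xv\|^2\Res_x(u^2\omega).
\]
Thus $Xv=0$, contrary to Lemma~\ref{lem:pair}.
\end{proof}

In particular, $p_*\EE_\rho=0$ and $\rk\VV_\rho=(g-1)r$.

\section{Hecke curves and degrees}\label{sec:hecke}

\subsection{Hecke curves in the stack}

Put $\Lambda=z^{-1}\C[[z]]\oplus\C[[z]]$. The lattices $\Lambda_t$ with $z\Lambda\subsetneq\Lambda_t\subsetneq\Lambda$ form a line $\Pp^1$ in the affine Grassmannian of $\SL_2$, where
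\[
 \Lambda_t=\begin{pmatrix}1&t/z\\0&1\end{pmatrix}\C[[z]]^2\qquad(t\neq\infty).
\]
Fix $P\in\MM$, a point $x\in C$, a uniformizer $z$ and a trivialization of $P$ on the formal disc at $x$. For $h\in K$, map this line to the affine Grassmannian of $\Gder$ by $h\iota_ih^{-1}$, and modify $P$ at $x$ accordingly \cite{BL95}. The $\Gab$-bundle is unchanged, so we obtain a morphism
\[
 f=f_{i,h}:\Pp^1\longrightarrow\MM,\qquad f(0)=P.
\]
We call it an \emph{$i$th Hecke curve}. Its image is not required to lie in $\UU$.

Put $\nu_i=d\iota_i\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\gfr_i$ and $\nu=h\nu_ih^{-1}$. For a representation $W$ of $\Gad$, the pullback of $\EE_W$ to $\Pp^1\times C$ is a constant family away from $x$. For $t\neq\infty$, its lattice of sections at $x$ is $\exp(t\nu/z)W[[z]]$.

\subsection{Divisor classes}

Set $e_i(W)=\sum_{k\geq1}k\rk(\nu_i^k|_W)$. The following lemma is the familiar Dynkin index formula; compare \cite{KNR94}.

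\begin{lemma}\label{lem:dynkin}
On every $i$th Hecke curve, $\deg f^*\DD_W=e_i(W)$.
\end{lemma}

\begin{proof}
Decompose $W=\bigoplus\Sym^m\C^2$ under $h\iota_ih^{-1}$. The lattices $\bigoplus\Sym^m\Lambda_t$ of the family lie in the constant lattice $\bigoplus\Sym^m\Lambda$. So $\deg f^*\DD_W$ is the degree of the vector bundle on $\Pp^1$ formed by the quotients. Write $\Lambda=B[[z]]$ with $\dim B=2$, and let $u,u'$ be a basis of $B$ with $u\in\Lambda_t$. Then $\Sym^m\Lambda/\Sym^m\Lambda_t$ has the basis $z^lu^{m-j}(u')^j$, $0\leq l<j\leq m$. As $u$ spans $\OO(-1)$, this bundle has a filtration in which $\OO(2j-m)$ occurs $j$ times. Its degree is
\[
 \sum_{j=1}^mj(2j-m)=\binom{m+2}3=\sum_{k=1}^mk(m+1-k),
\]
and $m+1-k$ is the rank of $\nu^k$ on $\Sym^m\C^2$.
\end{proof}

The class $\Theta_j=\DD_{\gfr_j}/e_j(\gfr_j)$ therefore has degree $\delta_{ij}$ on every $i$th Hecke curve. By Proposition~\ref{prop:standard}(i), $\Theta_1,\ldots,\Theta_s$ form a basis of $\Pic(\MM)_{\mathbb Q}$. The $i$th coordinate of a line bundle is its degree on any $i$th Hecke curve. For $g\geq3$ the bundles $\DD_W$ descend to $U$, so the $\Theta_i$ lie in $\Cl(M)_{\mathbb Q}$.

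\begin{proposition}\label{prop:positive}
Let $g\geq3$. Each $\Theta_i$ is the class of a nonzero effective $\mathbb Q$-divisor on $M$. The class $\sum_ie_i(V)\Theta_i-c_1(\VV_\rho)$ is effective or zero.
\end{proposition}

\begin{proof}
We work on $U$. If $W^G=0$, then $p_*\EE_W=0$ by Theorem~\ref{thm:vanishing}, so $\DD_W=c_1(R^1p_*\EE_W)$. For $W=V$, this class exceeds $c_1(\VV_\rho)$ by the divisor of the torsion subsheaf. With Lemma~\ref{lem:dynkin}, this gives the second assertion.

For $W=\gfr_i$ and general $x$, Theorem~\ref{thm:vanishing} shows that the connecting map
\[
 p_*\bigl(\EE_W((g-1)x)/\EE_W\bigr)\longrightarrow R^1p_*\EE_W
\]
is generically bijective. Its source is locally free, and has trivial determinant because $\Gad$ acts trivially on $\det W$. So $\DD_W$ is the class of the divisor of the cokernel. This divisor is effective, and it is nonzero because $\Theta_i\neq0$.
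\end{proof}

\subsection{A lower bound for the degree of a quotient}

\begin{lemma}\label{lem:binomial}
Let $\nu$ be a nilpotent endomorphism of a finite-dimensional vector space $W$. Let $\sigma\in W((z))[t]$ have degree at most $\ell$ in $t$, and suppose that $w=\exp(-t\nu/z)\sigma$ lies in $W[[z]][t]$. Then, for every $j\geq0$, the coefficient of $z^j$ in $\sigma(0)$ is killed by $\nu^{\ell+j+1}$.
\end{lemma}

\begin{proof}
The operator $D=\partial_t+\nu/z$ commutes with $\partial_t$, and $D^{\ell+1}w=\exp(-t\nu/z)\partial_t^{\ell+1}\sigma=0$. For $k>\ell$, the binomial theorem gives
\[
 z^{-k}\nu^kw=(D-\partial_t)^kw
 =\sum_{l=0}^{\ell}\binom kl(-\partial_t)^{k-l}D^lw\ \in\ z^{-\ell}W[[z]][t].
\]
Taking $k=\ell+j+1$ and $t=0$, we find $\nu^{\ell+j+1}\sigma(0)\in z^{j+1}W[[z]]$.
\end{proof}

Let $\QQ$ be a torsion-free quotient of $\RR$ of rank $q$, with $\det\QQ=\sum_ib_i\Theta_i$. Let $P$ be a point at which $\QQ$ is locally free. By Serre duality,
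\[
 Z:=(\QQ|_P)^\vee\subset H^0(C,E_\rho(P)^\vee\otimes K_C).
\]
Choose $x$, $z$ and a trivialization of $P$ as above, and trivialize $K_C$ by $dz$. The leading coefficients of $Z$ then form subspaces $S_j\subset V^\vee$, as in Section~\ref{subsec:leading}.

\begin{proposition}\label{prop:bound}
For every $i$ and every $h\in K$,
\begin{equation}\label{eq:bound}
 b_i\geq\sum_{0\leq j<k}\dim\bigl(h\nu_i^kh^{-1}S_j\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $f=f_{i,h}$ and $\nu=h\nu_ih^{-1}$. The sheaf $f^*\QQ$ is locally free of rank $q$ near $0$, so
\[
 f^*\QQ/\text{torsion}\simeq\bigoplus_{\alpha=1}^q\OO_{\Pp^1}(\ell_\alpha).
\]
The map $\bigwedge^q\QQ\to\det\QQ$ is an isomorphism near $P$. It thus induces a nonzero map $\OO(\sum\ell_\alpha)\to f^*\det\QQ$, and $b_i\geq\sum\ell_\alpha$.

By relative Serre duality, the map $f^*\RR\to\OO(\ell_\alpha)$ is a section $\sigma_\alpha$ of
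\[
 (f\times\mathrm{id}_C)^*\EE_V^\vee\otimes\bigl(\OO(\ell_\alpha)\boxtimes K_C\bigr),
\]
and the restrictions $\sigma_\alpha(0)$ form a basis of $Z$. Away from $x$ the family is constant, so there $\sigma_\alpha$ is a polynomial in $t$ of degree at most $\ell_\alpha$. In particular $\ell_\alpha\geq0$. Regularity at $x$ says that its Laurent expansion satisfies the hypothesis of Lemma~\ref{lem:binomial}, with $W=V^\vee$.

Fix $\ell\geq0$, and filter the span of the $\sigma_\alpha(0)$ with $\ell_\alpha\leq\ell$ by order of vanishing at $x$. By the lemma, its $j$th graded piece embeds in $S_j\cap\ker\nu^{\ell+j+1}$. Since $\sum_j\dim S_j=q$, we get
\[
 \#\{\alpha:\ell_\alpha>\ell\}
 \geq q-\sum_{j\geq0}\dim(S_j\cap\ker\nu^{\ell+j+1})
 =\sum_{j\geq0}\dim(\nu^{\ell+j+1}S_j).
\]
Summing over $\ell\geq0$ gives \eqref{eq:bound}.
\end{proof}

\section{The averaged estimate and stability}\label{sec:slope}

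\subsection{Proof of the main theorem}

Assume the hypotheses of Theorem~\ref{thm:main}. Let $d_{i,k}$ be the rank of $\nu_i^k$ on $V$, which is also its rank on $V^\vee$, and put $e_i=e_i(V)=\sum_kk\,d_{i,k}$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $M_{G,Q}^\tau(C)$]
Let $\QQ_M$ be a torsion-free quotient of $\VV_\rho$ of rank $q$, with $0<q<(g-1)r$. Write $c_1(\QQ_M)=\sum_ib_i\Theta_i$.

\smallskip\noindent\textbf{Claim.}
We have $b_i/q\geq e_i/((g-1)r)$ for all $i$, with strict inequality for some $i$.
\smallskip

Nonzero effective divisors have positive $H$-degree. So the claim and Proposition~\ref{prop:positive} give $\mu_H(\QQ_M)>\mu_H(\VV_\rho)$, which is the required stability.

To prove the claim, take $\QQ$ from Lemma~\ref{lem:spread}. Choose a general $P\in\MM$, which determines $Z$, and then a general $x\in C$. Theorem~\ref{thm:vanishing} and Serre duality give $Z(-(g-1)x)=0$. By Lemma~\ref{lem:monotone}, the numbers $a_j=\dim S_j$ satisfy
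\[
 a_0\geq\cdots\geq a_{g-2},\qquad a_0+\cdots+a_{g-2}=q.
\]
The numbers $c_{i,j}=\frac1r\sum_{k>j}d_{i,k}$ are also nonincreasing in $j$. Since $m_\rho\leq g-1$, we have $d_{i,k}=0$ for $k\geq g$, and therefore
\begin{equation}\label{eq:sumc}
 c_{i,0}+\cdots+c_{i,g-2}=e_i/r.
\end{equation}
Now integrate \eqref{eq:bound} over $K$, using Lemma~\ref{lem:average}(i) below for $W=V^\vee$. This gives the first inequality in
\begin{equation}\label{eq:final}
 b_i\ \geq\ \sum_{j=0}^{g-2}a_jc_{i,j}
 \ =\ \frac{q\,e_i}{(g-1)r}
 +\frac1{g-1}\sum_{0\leq j<l\leq g-2}(a_j-a_l)(c_{i,j}-c_{i,l})
 \ \geq\ \frac{q\,e_i}{(g-1)r}.
\end{equation}

It remains to find a strict inequality. We have $S_0\neq0$ because $q>0$. If $S_0\neq V^\vee$, then by irreducibility some $\gfr_i$ does not preserve $S_0$. For that $i$, the first inequality in \eqref{eq:final} is strict by Lemma~\ref{lem:average}(ii). If $S_0=V^\vee$, then $a_0=r>a_{g-2}$ because $q<(g-1)r$. Take a factor $\gfr_i$ acting nontrivially on $V$. Then $c_{i,0}-c_{i,g-2}\geq d_{i,1}/r>0$, so the second inequality is strict.
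\end{proof}

The other moduli space is reduced to this one, as in \cite[\S5.1]{WW26}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $M_G^\tau(C)$]
Keep $M=M_{G,Q}^\tau(C)$, and take $\beta:M\times A\to M_G^\tau(C)$ from Proposition~\ref{prop:standard}(iii). We may assume $\dim A>0$. Pullback by $\beta$ multiplies slopes by $\deg\beta$, so it suffices to show that $\pr_1^*\VV_\rho$ is stable for $\beta^*H$.

By \eqref{eq:classes}, $\Pic(M)$ is finitely generated, so $H^1(M,\OO_M)=0$. Hence $\beta^*H=\pr_1^*H_1+\pr_2^*H_2$ \cite[Exercise~III.12.6]{Har77}, and $H_1,H_2$ are ample. Expanding the power of $\beta^*H$, we find constants $\lambda_1,\lambda_2>0$ such that
\[
 \mu_{\beta^*H}(\FF)=\lambda_1\,\mu_{H_1}(\FF|_{M\times\{R\}})
 +\lambda_2\,\mu_{H_2}(\FF|_{\{P\}\times A})
\]
for every torsion-free sheaf $\FF$ and general $P$ and $R$. Let $\FF\subset\pr_1^*\VV_\rho$ be nonzero and of smaller rank. Its first term is smaller than that of $\pr_1^*\VV_\rho$, by the case already proved. Its second term is no larger, since $\pr_1^*\VV_\rho$ is trivial on $\{P\}\times A$.
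\end{proof}

\subsection{Averaging in irreducible representations}

Let $dh$ be the Haar probability measure on $K$. For an endomorphism $\phi$ of a Hermitian space, let $\Pi_\phi$ be the orthogonal projection onto $(\ker\phi)^\perp$. For the method of part (i) below, compare \cite[\S2]{JS26}.

\begin{lemma}\label{lem:average}
Let $W$ be an irreducible representation of $\Gad$, let $S\subset W$ be a subspace, and let $\Pi_S$ be the orthogonal projection onto $S$.
\begin{enumerate}
\item For every $\phi\in\End W$,
\[
 \int_K\dim(h\phi h^{-1}S)\,dh\ \geq\ \frac{\dim S\cdot\rk\phi}{\dim W}.
\]
If equality holds, then $\Pi_S$ commutes with every $K$-conjugate of $\Pi_\phi$.
\item If equality holds for all $\phi=\nu_i^k$, $k\geq1$, then $\gfr_i$ preserves $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\Pi_h=h\Pi_\phi h^{-1}$. The self-adjoint operator $\Pi_S\Pi_h\Pi_S$ has its eigenvalues in $[0,1]$, so
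\[
 \dim(h\phi h^{-1}S)=\rk(\Pi_S\Pi_h\Pi_S)\geq\tr(\Pi_S\Pi_h\Pi_S)=\tr(\Pi_h\Pi_S).
\]
By Schur's lemma, $\int_K\Pi_h\,dh$ is the scalar $\rk\phi/\dim W$. This proves the inequality. In case of equality, all the eigenvalues are $0$ or $1$ for almost every $h$. For such $h$, the space $S$ is spanned by vectors that $\Pi_h$ either kills or fixes, so $\Pi_h$ commutes with $\Pi_S$. By continuity this holds for all $h$.

(ii) By (i), $\Pi_S$ commutes with all $K$-conjugates of $\Sigma=\sum_{k\geq1}\Pi_{\nu_i^k}$. Decompose $W$ orthogonally into irreducible representations $\Sym^m\C^2$ of $\iota_i(\mathrm{SU}_2)$. On the vector of weight $m-2j$ in such a summand, $\Sigma$ acts by $j$. If $w\in K$ is the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, then $w\Sigma w^{-1}$ acts on it by $m-j$. Thus $w\Sigma w^{-1}-\Sigma$ is the action of the coroot $d\iota_i(\operatorname{diag}(1,-1))$. The $K$-conjugates of this coroot span the simple Lie algebra $\gfr_i$, so $\Pi_S$ commutes with $\gfr_i$.
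\end{proof}

\section{Vector bundles in genus two}\label{sec:genus2}

Here Proposition~\ref{prop:bound} applies unchanged. We combine it with the divisibility argument of \cite[\S6]{WW26}.

\begin{proof}[Proof of Theorem~\ref{thm:tangent} for $g=2$]
Let $M=\SU_C(n,L)$ and $d=\deg L$. If $n=2$ and $d$ is even, then $M\simeq\Pp^3$ \cite{NR69}, whose tangent bundle is stable \cite[\S1.4]{HL10}. We exclude this case.

Counting extensions shows that the bundles with a subbundle of rank $k$, $0<k<n$, and degree $a\geq kd/n$ have codimension at least $k(n-k)+na-kd\geq2$ in $\MM$. So Proposition~\ref{prop:standard}(ii) holds with $U$ and $\UU$ the stable loci. Lemma~\ref{lem:spread} and Proposition~\ref{prop:positive} used $g\geq3$ only through that assertion, so they hold too. Take $V=\mathfrak{sl}_n$, $r=n^2-1$ and $\nu=\nu_1$. The operators $\nu,\nu^2,\nu^3$ have ranks $2n-2,\,1,\,0$. Since $T_U=R^1p_*\EE_\rho$, Lemma~\ref{lem:dynkin} gives $c_1(T_M)=2n\Theta_1$.

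Suppose that $T_M$ is not stable. Then it has a torsion-free quotient of rank $q$ and class $b\Theta_1$, with $0<q<r$, $b\in\mathbb Z$ and $b/q\leq2n/r$. If $T_M$ is not semistable, we take the quotient by the maximal destabilizing subsheaf.

For general $P$ and $x$, Theorem~\ref{thm:vanishing} gives $\dim S_0=q$. We claim that Lemma~\ref{lem:average}(i) is strict for $S=S_0$ and $\phi=\nu$. With $w$ as in the proof of that lemma, $\Pi=\Pi_\nu\cdot w\Pi_\nu w^{-1}$ is the projection onto the zero-weight line of the unique summand $\Sym^2\C^2$. In case of equality, $\Pi_S$ would commute with all conjugates of $\Pi$. The continuous function $\tr(h\Pi h^{-1}\Pi_S)$ on the connected group $K$ would then be constantly $0$ or constantly $1$. But its mean is $q/r$.

By the same lemma, the real-analytic function $h\mapsto\nu^2h^{-1}|_{S_0}$ is not identically zero. So $\dim(h\nu^2h^{-1}S_0)=1$ for almost every $h$. Integrating \eqref{eq:bound} now gives
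\[
 b>\frac{(2n-2)q}r+1\geq\frac{n-1}n\,b+1.
\]
Hence $n<b<2n$, and it suffices to show that $n$ divides $b$.

If $T_M$ is semistable, this follows from $(n^2-1)b=2nq$. Otherwise the maximal destabilizing subsheaf is unique, so our quotient is equivariant for the action of $\Gamma=\Pic^0(C)[n]$ on $M$. Its determinant descends to $[U/\Gamma]$, which is the stable locus of $\MM_{\PGL_n}^d$, and extends to that whole stack. By \cite[Proposition~3.1]{BLS98}, a line bundle on $\MM$ pulled back from $\MM_{\PGL_n}^d$ is an $n$th power. Its degree $b$ on a Hecke curve is therefore divisible by $n$.
\end{proof}

\end{document}
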